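\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\p}{\partial}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Global geometry of generalized Miura transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

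\begin{abstract}
Qu and Wu realized generalized Miura transformations as transitions between two moving frames along a curve. That description is local, because a parallel frame can develop poles. We determine all global parallel frames, for every split real simple Lie algebra. Over an open interval, each nonempty fibre of the Miura transformation is the subcomplex of the totally nonnegative flag variety spanned by a weak order interval $[e,w]$ of the Weyl group. The fibres are contractible but need not be manifolds. Every $w$ occurs, and $w$ is conserved along solutions of the KdV-type flows that are bounded with their derivatives. For periodic data, real-analytic coordinates on the whole domain and near the whole range turn the Miura transformation into the product of the Chevalley quotient with an identity map.
\end{abstract}

\maketitle

\section{Introduction}

The substitution
\begin{equation}\label{miu}
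u=q_x+q^2,
\end{equation}
found by Miura \cite{Miu68}, carries solutions of the mKdV equation $q_t=q_{xxx}-6q^2q_x$ to solutions of the KdV equation $u_t=u_{xxx}-6uu_x$. Drinfeld and Sokolov \cite{DS84} extended it to a map $\mu$ attached to any simple Lie algebra $\fg$. For $\fg=sl(n)$, a preimage under $\mu$ is a factorization of a differential operator of order $n$ into first order factors.

Qu and Wu \cite{QW22} gave $\mu$ a geometric meaning for the centro-equiaffine, isotropic and Lagrangian curves of Terng and Wu \cite{TW19,TW20,TW21}. Such a curve has a canonical frame, with curvature $u$. If it also has a parallel frame, with principal curvature $q$, then the transition between the two frames gives $u=\mu(q)$. Parallel frames always exist locally. Which curves have one globally, and how many, is not addressed in \cite{QW22}.

For \eqref{miu} the global picture is known. On the line, Kappeler, Perry, Shubin and Topalov \cite{KPST05} proved that the range consists of the $u$ with $-\p^2+u\ge0$, and that each nonempty fibre is a point or an interval. On the circle, \eqref{miu} is a global fold, by the work of McKean and Scovel \cite{MS86} and of Kappeler and Topalov \cite{KT04}. The lifting of solutions to the modified equation is treated in \cite{GSS91}, and for the Gelfand--Dickey hierarchy in \cite{GRUW94}.

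For $sl(n)$, an operator can be factored exactly when it is disconjugate \cite{Pol22,Cop71}. Hartman \cite{Har69} and Levin \cite{Lev69} ordered the solutions by their growth at an endpoint, and Levin compared the two ends by a permutation. Trench \cite{Tre74} singled out one canonical factorization for each end; see also \cite{Gra80}. For general $\fg$, the local preimages of $\mu$ are parametrized by flags \cite{DS84,Fre04}. The equation of a parallel frame is tied to Lusztig's total positivity \cite{Lus94} in the work of Biane, Bougerol and O'Connell \cite{BBO05,BBO09} and of Chhaibi \cite{Chh14} on geometric Pitman transforms.

Our aim is to describe $\mu$ globally in every Lie type. Theorem \ref{main} identifies each nonempty fibre over an open interval, with no growth assumption on $u$, with an explicit cell complex $K_w$ indexed by an element $w$ of the Weyl group $W$. The point and the interval of \cite{KPST05} are the two complexes of rank one. In higher rank new shapes appear: the real factorizations of $(\p^2-1)^2$ form a square with two segments attached. Theorem \ref{flow} shows that $w$ is conserved and that every global parallel frame persists under the KdV-type flows, for solutions that are bounded with their derivatives. Theorem \ref{normal} gives the periodic normal form, in which the fold is replaced by the quotient $\fh\to\fh/W$. To our knowledge the classification of the fibres and the normal form are new in every rank at least two.

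Section 2 translates the problem into one about flags. Section 3 studies order intervals in Lusztig's monoid. Section 4 classifies the parallel frames and follows them along curve flows, and Section 5 treats periodic curvatures. Section 6 contains examples, and Section 7 some remarks on the scope of the results.

\section{Parallel frames and flags}

We begin with a plane curve $\gamma$ such that $\det(\gamma,\gamma_x)=1$ and $\gamma_{xx}=u\gamma$. A parallel frame $(\gamma,\eta)$ satisfies $\gamma_x=q\gamma+\eta$ and $\eta_x=-q\eta$, which gives \eqref{miu}. The vector $\eta$ spans a fixed line that $\gamma$ never meets. Thus parallel frames correspond to the lines through the origin that the curve misses. In general, lines are replaced by flags.

Let $\fg$ be a split real simple Lie algebra with Chevalley generators $e_i,f_i,h_i$ and simple roots $\alpha_i$, $1\le i\le r$. Let $\fh$, $\fb_\pm$, $\fn_\pm$ be the usual subalgebras. Let $G$ be the group of real points of the simply connected algebraic group of $\fg$, with subgroups $B_\pm$ and $N_\pm$. The Weyl group $W$ has simple reflections $s_i$, length $\ell$, identity $e$ and longest element $w_0$.

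Put $b=\sum_if_i$. Grade $\fg$ by height, and fix a graded complement $V\subset\fn_+$ of $[b,\fn_+]$ in $\fb_+$. It has a homogeneous basis $\beta_1,\dots,\beta_r$ whose degrees are the exponents $d_1\le\dots\le d_r$. Let $I=(x_-,x_+)$ be an open interval, bounded or not. By \cite{DS84}, for each $q\in C^\infty(I,\fh)$ there are unique maps $M:I\to N_+$ and $u=\sum_ju_j\beta_j:I\to V$ with
\begin{equation}\label{gauge}
b+u=M^{-1}(b+q)M+M^{-1}M_x.
\end{equation}
They are found by recursion on the degree and are differential polynomials in $q$. The component $u_j$ has weight $d_j+1$ when $q$ and $\p_x$ have weight one. The \emph{Miura transformation} is $\mu(q)=u$.

\begin{defn}
A \emph{canonical frame} with curvature $u\in C^\infty(I,V)$ is a solution $g:I\to G$ of $g_x=g(b+u)$. A \emph{parallel frame} is a map $p=gZ$, with $Z\in C^\infty(I,N_+)$, such that $p_x=p(b+q)$ for some $q:I\to\fh$.
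\end{defn}

In the standard representations of $sl(n)$, $o(n+1,n)$ and $sp(2n)$, the first column of $g$ is a centro-equiaffine, isotropic or Lagrangian curve, and these are the frames of \cite{QW22}.

Let $\cB=G/B_-$, and put $o=B_-$ and $\infty=w_0B_-$. The stabilizer of $\infty$ is $B_+$. Write $\pos(ko,k'o)=w$ if $k^{-1}k'\in B_-wB_-$. Two flags are \emph{opposite} if their position is $w_0$. The flags opposite to $\infty$ form the chart $N_+o\cong N_+$, and those opposite to $o$ form the chart $N_-\infty\cong N_-$. The \emph{osculating flag} of $g$ is $\xi(x)=g(x)\infty$. We call $\xi$ \emph{disconjugate} if $\xi(x)$ and $\xi(x')$ are opposite whenever $x\ne x'$. Set
\[
\cF=\{F\in\cB\mid F\text{ is opposite to }\xi(x)\text{ for all }x\in I\}.
\]

\begin{lem}[cf.\ \cite{DS84,Fre04}]\label{dict}
The maps $p\mapsto q$ and $p\mapsto p(x)o$ identify the set of parallel frames with $\mu^{-1}(u)$ and with $\cF$.
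\end{lem}

\begin{proof}
The first bijection is the uniqueness in \eqref{gauge}, with $Z=M^{-1}$. If $p$ is parallel, then $p^{-1}p_x\in\fb_-$, so $p(x)o$ is constant. It is opposite to $p(x)\infty=\xi(x)$. Conversely, for $F\in\cF$ there is a unique $Z(x)\in N_+$ with $g(x)^{-1}F=Z(x)o$. Then $p=gZ$ satisfies $po=F$, so $p^{-1}p_x$ lies in $\fb_-\cap(b+\fb_+)=b+\fh$.
\end{proof}

Put $E_i(c)=\exp(ce_i)$, and let $\nu_i:N_+\to\R$ be the homomorphism with $\nu_i(E_j(c))=\delta_{ij}c$. The $\fh$-component of the equation for $p=gZ$ reads
\begin{equation}\label{qZ}
q=-\sum_i\nu_i(Z)h_i.
\end{equation}
In particular the map $F\mapsto q$ is continuous from $\cF$ to $C^\infty(I,\fh)$.

\section{Total positivity and the complexes $K_w$}

\subsection{The complexes $K_w$}
We write $\le$ for the Bruhat order, and $v\le_Rw$ if $\ell(w)=\ell(v)+\ell(v^{-1}w)$. The relation $v\le_Rw$ holds exactly when $v^{-1}\alpha<0$ implies $w^{-1}\alpha<0$ for all roots $\alpha>0$. We use the lifting and subword properties of $\le$ freely \cite{BB05}. The Demazure product $v*v'$ is the largest of the elements $tt'$ with $t\le v$ and $t'\le v'$. It equals $tv'$ for some $t\le v$ with $\ell(tv')=\ell(t)+\ell(v')$ \cite[Section 4]{GKL22}.

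We need three known facts.

\begin{enumerate}
\item[(P1)] \cite[Sections 2 and 4]{Lus94} For a reduced word $w=s_{i_1}\cdots s_{i_l}$, the map $(c_k)\mapsto E_{i_1}(c_1)\cdots E_{i_l}(c_l)$ is injective on $\R_{>0}^l$. Its image $P_w$ is independent of the word and lies in $B_-wB_-$. We have $P_vP_w\subset P_{v*w}$. The monoid $P=\bigsqcup_wP_w$ is closed in $N_+$, and $P^\circ=P_{w_0}$ is dense in it. The same holds in $N_-$, with $f_i$ for $e_i$, where we write $P_-^\circ$.
\item[(P2)] \cite[Sections 2 and 8]{Lus94} With $H=\exp\fh$ we have $P^\circ P^\circ_-H=P^\circ_-P^\circ H$. Moreover $P^\circ o=P_-^\circ\infty$. This set is denoted by $\cB_{>0}$, and its closure by $\cB_{\ge0}$.
\item[(P3)] \cite{Rie99,Rie06,GKL22} The space $\cB_{\ge0}$ is a regular CW complex homeomorphic to a closed ball. Its cells are
\[
R_{\sigma,\tau}=\{F\in\cB_{\ge0}\mid\pos(o,F)=\tau,\ \pos(F,\infty)=\sigma^{-1}w_0\},\qquad\sigma\le\tau.
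\]
The cell $R_{\sigma,\tau}$ has dimension $\ell(\tau)-\ell(\sigma)$. Its closure is the union of the $R_{\sigma',\tau'}$ with $\sigma\le\sigma'\le\tau'\le\tau$.
\end{enumerate}

The vertices $R_{t,t}$ are indexed by $t\in W$.

\begin{defn}
For $w\in W$, let $K_w$ be the subcomplex of $\cB_{\ge0}$ spanned by the vertices $t\le_Rw$. That is, $K_w$ is the union of those cells $R_{\sigma,\tau}$ for which $\sigma\le t\le\tau$ implies $t\le_Rw$.
\end{defn}

\begin{lem}\label{comb}
If $R_{\sigma,\tau}\subset K_w$, then $\tau*(\sigma^{-1}w)=w$.
\end{lem}

\begin{proof}
We first show, by induction on $\ell(t)$, that for any pair $\sigma<t$ there is a root $\beta>0$ with
\begin{equation}\label{root}
\sigma\beta>0,\qquad t\beta<0,\qquad\sigma s_\beta\le t.
\end{equation}
Choose $i$ with $ts_i<t$. If $\sigma s_i>\sigma$, take $\beta=\alpha_i$ and use the lifting property. Otherwise $\sigma s_i<ts_i$, and this pair has a root $\beta'$ by induction. Since $ts_i\alpha_i>0$, we have $\beta'\ne\alpha_i$. So $\beta=s_i\beta'$ is positive and has the required signs. Finally $\sigma s_\beta=(\sigma s_is_{\beta'})s_i\le t$ by the subword property.

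Now put $v=\sigma^{-1}w$, and write $\tau*v=tv$ with $t\le\tau$ and $\ell(tv)=\ell(t)+\ell(v)$. Then $\sigma v\le tv$. Lengths add in both products, so cancelling the letters of $v$ one at a time gives $\sigma\le t$. Suppose that $\sigma<t$, and take $\beta$ as in \eqref{root}. Then $\sigma<\sigma s_\beta\le\tau$, so $\sigma s_\beta\le_Rw$. The element $(\sigma s_\beta)^{-1}$ sends the positive root $\sigma\beta$ to $-\beta$. Hence $v^{-1}\beta=w^{-1}\sigma\beta<0$. Together with $t\beta<0$, this contradicts $\ell(tv)=\ell(t)+\ell(v)$. Thus $t=\sigma$.
\end{proof}

\subsection{Order intervals}
For $y,z\in N_+$ write $y\preceq z$ if $y^{-1}z\in P$, and $y\ll z$ if $y^{-1}z\in P^\circ$. Let $[y,z]$ and $(y,z)$ be the corresponding intervals. The homomorphism $\nu=\sum_i\nu_i$ is positive on $P\setminus\{1\}$. Each set $\{y\in P\mid\nu(y)\le C\}$ is a finite union of continuous images of closed simplices. Hence $\preceq$ is a closed partial order with compact intervals. By (P1), either of $y\preceq y'\ll z$ and $y\ll y'\preceq z$ implies $y\ll z$.

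The next two lemmas are known; see \cite{Lus94,Chh14} for the first, and compare the diamonds of \cite{GLW21} for the second. We include the short proofs.

\begin{lem}\label{ode}
If $n:I\to N_+$ solves $n_x=n\sum_ia_ie_i$ with continuous $a_i>0$, then $n(x)^{-1}n(x')\in P^\circ$ for $x<x'$. The same holds with $N_-$, $f_i$ and $P^\circ_-$.
\end{lem}

\begin{proof}
The increment $n(x)^{-1}n(x')$ is a limit of Euler products of factors $E_i(c)$ with $c>0$. So it lies in some $P_v$. The value of $\nu_i$ on it is $\int_x^{x'}a_i>0$, so $v\ge s_i$ for all $i$. Now cut $[x,x']$ into $\ell(w_0)$ pieces. The Demazure product of $\ell(w_0)$ such elements $v$ is $w_0$.
\end{proof}

\begin{lem}\label{diamond}
Let $z\in P^\circ$ and $m\in P^\circ_-$ satisfy $zo=m\infty$. Then $(1,z)o=m\cB_{>0}$ and $[1,z]o=m\cB_{\ge0}$.
\end{lem}

\begin{proof}
Let $y_0\in P^\circ$. By (P2), $my_0\in ym'H$ with $y\in P^\circ$ and $m'\in P_-^\circ$. Applying this to $o$ and to $\infty$ gives $my_0o=yo$ and $y^{-1}zo=m'\infty\in P^\circ o$. Thus $y\in(1,z)$.

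Conversely, let $y\in(1,z)$. Write $y^{-1}zo=m'\infty$ with $m'\in P_-^\circ$, and $ym'\in m''y_0H$ with $m''\in P_-^\circ$ and $y_0\in P^\circ$. Applying this to $\infty$ gives $m''=m$. Applying it to $o$ gives $yo=my_0o$.

The compact set $[1,z]o$ therefore contains $m\cB_{\ge0}$. For the other inclusion let $z=yy'$ with $y,y'\in P$. Choose $y_k\to y$ and $y_k'\to y'$ in $P^\circ$, and write $y_ky_k'o=m_k\infty$ with $m_k\in P_-^\circ$. Then $m_k\to m$ and $m_k^{-1}y_ko\in\cB_{>0}$. Hence $m^{-1}yo\in\cB_{\ge0}$.
\end{proof}

We can now describe the intervals whose endpoints are not opposite.

\begin{prop}\label{interval}
Let $z\in P_w$. There is $m\in N_-$ with $[1,z]o=mK_w$. For each cell of $K_w$,
\[
mR_{\sigma,\tau}=\{yo\mid y\in P_\tau,\ y^{-1}z\in P_{\sigma^{-1}w}\}.
\]
The complex $K_w$ is contractible.
\end{prop}

\begin{proof}
Choose $z'\in P_{w^{-1}w_0}$ and put $\tilde z=zz'\in P^\circ$. Lemma \ref{diamond} gives $m$ with $[1,\tilde z]o=m\cB_{\ge0}$. Since $mo=o$ and $m\infty=\tilde zo$, an element $y\in[1,\tilde z]$ satisfies $yo\in mR_{\sigma,\tau}$ exactly when
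\begin{equation}\label{cell}
y\in P_\tau,\qquad y^{-1}\tilde z\in P_{\sigma^{-1}w_0}.
\end{equation}
Call a pair $\sigma\le\tau$ \emph{admissible} if $\sigma\le_Rw$ and $\tau*(\sigma^{-1}w)=w$.

Let $y\in[1,z]$, say $y\in P_\tau$ and $y^{-1}z\in P_v$. Then $\tau*v=w$, so $w=\sigma v$ with $\sigma\le\tau$ and additive lengths. The pair $(\sigma,\tau)$ is admissible. Lengths also add in $w_0=\sigma\cdot v\cdot w^{-1}w_0$, so \eqref{cell} holds.

Conversely, suppose that \eqref{cell} holds for an admissible pair. Factor $y^{-1}\tilde z=y_1y_2$ with $y_1\in P_{\sigma^{-1}w}$ and $y_2\in P_{w^{-1}w_0}$. Then $yy_1\in P_w$ and $(yy_1)y_2=zz'$. The injectivity in (P1) gives $yy_1=z$.

Thus $m^{-1}[1,z]o$ is the union of the admissible cells, and these have the stated form. By Lemma \ref{comb} this union contains $K_w$. It is also closed. So if $(\sigma,\tau)$ is admissible and $\sigma\le t\le\tau$, then $(t,t)$ is admissible, and $t\le_Rw$. Hence the union equals $K_w$.

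Finally, $[1,z]$ is homeomorphic to a compact polyhedron, so it is a retract of a neighbourhood in $N_+$. It is the nested intersection of the sets $[1,z\exp(\varepsilon\sum_ie_i)]$, $\varepsilon>0$. These are closed balls by Lemmas \ref{ode} and \ref{diamond} and (P3). One of them lies in the neighbourhood. So $[1,z]$ is a retract of a ball, and is contractible.
\end{proof}

The interval $[1,z]$ is a fibre of the multiplication $P\times P\to P$. Davis, Hersh and Miller \cite{DHM19} studied the fibres of the related maps $(c_k)\mapsto E_{i_1}(c_1)\cdots E_{i_l}(c_l)$ for non-reduced words. Their strata are also indexed through Demazure products.

\section{Global geometric Miura transformations}

\subsection{Classification of parallel frames}

\begin{thm}\label{main}
Let $u\in C^\infty(I,V)$, with osculating flag $\xi$. The fibre $\mu^{-1}(u)$ is nonempty if and only if $\xi$ is disconjugate. In that case the following hold.
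\begin{enumerate}
\item The limits $\xi_\pm=\lim_{x\to x_\pm}\xi(x)$ exist and belong to $\cF$.
\item Let $w=\pos(\xi_-,\xi_+)$. Then $\cF=kK_w$ for some $k\in G$. In particular $\mu^{-1}(u)$ is compact, contractible and homeomorphic to $K_w$.
\item For $F\in\cF$ put $v_-=\pos(\xi_-,F)$ and $v_+=\pos(F,\xi_+)$. Then $v_-*v_+=w$. The flag $F$ lies in the cell $kR_{\sigma,\tau}$ with $\tau=v_-$ and $\sigma=wv_+^{-1}$, of dimension $\ell(v_-)+\ell(v_+)-\ell(w)$.
\end{enumerate}
\end{thm}

We call $w$ the \emph{type} of $u$.

\begin{proof}
Fix $x_0\in I$ and normalize $g(x_0)=1$. Let $p$ be a parallel frame on an open subinterval $J\ni x_0$, and let $z=p(x_0)\in N_+$. Then
\begin{equation}\label{pn}
p(x)=z\,n(x)\exp\Big(\int_{x_0}^xq\Big),\qquad n_x=n\sum_ia_if_i,\qquad n(x_0)=1,
\end{equation}
where
\begin{equation}\label{ai}
a_i(x)=\exp\Big(-\int_{x_0}^x\alpha_i(q)\Big).
\end{equation}
Hence $\xi(x)=zn(x)\infty$. For $x<x'$ in $J$, Lemma \ref{ode} and (P2) give
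\begin{equation}\label{incr}
n(x)^{-1}n(x')\infty\in\cB_{>0}\subset N_+o.
\end{equation}
So $\xi$ is disconjugate on $J$. With $J=I$ this proves that the condition is necessary.

For $x\ne x_0$ in $J$ write $\xi(x)=y(x)o$ with $y(x)\in N_+$. The function $y$ does not depend on $p$. We claim that
\begin{equation}\label{mono}
\begin{aligned}
z\ll y(x')\ll y(x)&\qquad(x_0<x<x'),\\
y(x)\ll y(x')\ll z&\qquad(x'<x<x_0).
\end{aligned}
\end{equation}
In the first case $z^{-1}y(x)o=n(x)\infty$ with $n(x)\in P_-^\circ$. By \eqref{incr} and Lemma \ref{diamond},
\[
z^{-1}y(x')o\in n(x)\cB_{>0}=(1,z^{-1}y(x))o,
\]
which is the claim. For the second case use the automorphism $\iota$ of $G$ given by $e_i\mapsto-e_i$, $f_i\mapsto-f_i$. It fixes $o$ and $\infty$. It maps $P^\circ$ to $(P^\circ)^{-1}$, so it reverses $\ll$. The curve $\iota(n(2x_0-x))$ solves an equation of the form in \eqref{pn} with positive coefficients, and the first case applies to it.

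Now assume that $\xi$ is disconjugate on $I$. For any relatively compact $J\ni x_0$ and any $x_1\in I\setminus J$, the flag $\xi(x_1)$ defines a parallel frame on $J$. By \eqref{mono}, $y$ is therefore strictly decreasing on each side of $x_0$, and $y(x)\ll y(x')$ whenever $x<x_0<x'$. A monotone family in a compact interval of a closed partial order converges. So the limits $y_\pm=\lim_{x\to x_\pm}y(x)$ exist. By strict monotonicity,
\[
y(x)\ll y_-\preceq y_+\ll y(x')\qquad(x<x_0<x').
\]
If $z\in[y_-,y_+]$, it follows that $zo$ is opposite to every $\xi(x)$, because $P^\circ\subset B_-w_0B_-$. Conversely, every flag in $\cF$ has the form $zo$, and \eqref{mono} with $J=I$ gives $z\in[y_-,y_+]$. Hence
\begin{equation}\label{Fint}
\cF=[y_-,y_+]o\ne\emptyset,\qquad\xi_\pm=y_\pm o,\qquad y_-^{-1}y_+\in P_w.
\end{equation}
For $F=zo\in\cF$ we have $y_-^{-1}z\in P_{v_-}$ and $z^{-1}y_+\in P_{v_+}$. Now apply Proposition \ref{interval} to $y_-^{-1}y_+$ and take $k=y_-m$. The continuous bijection $\cF\to\mu^{-1}(u)$ is a homeomorphism because $\cF$ is compact.
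\end{proof}

For example, a closed curve has no global parallel frame, since its osculating flag repeats.

\subsection{B\"acklund transformations}
The type can be computed by quadratures from any one preimage $q$. With $a_i$ as in \eqref{ai}, set
\[
A_i^-=\int_{x_-}^{x_0}a_i,\qquad A_i^+=\int_{x_0}^{x_+}a_i.
\]
When $A_i^-$ or $A_i^+$ is finite, define respectively
\[
T_i^-q=q+h_i\,\p_x\log\int_{x_-}^xa_i,\qquad T_i^+q=q+h_i\,\p_x\log\int_x^{x_+}a_i.
\]
These are the substitutions of Trench \cite{Tre74}, and the geometric Pitman transforms of \cite{BBO05,Chh14}.

\begin{prop}\label{back}
Let $q\in\mu^{-1}(u)$.
\begin{enumerate}
\item $A_i^+<\infty$ if and only if $s_iv_+(q)<v_+(q)$. In that case $T_i^+q\in\mu^{-1}(u)$ and $v_+(T_i^+q)=s_iv_+(q)$.
\item $A_i^-<\infty$ if and only if $v_-(q)s_i<v_-(q)$. In that case $T_i^-q\in\mu^{-1}(u)$ and $v_-(T_i^-q)=v_-(q)s_i$.
\end{enumerate}
\end{prop}

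\begin{proof}
For $\tilde p=pE_i(\phi)$ we compute
\[
\tilde p^{-1}\tilde p_x=b+q-\phi h_i+(\phi_x+\alpha_i(q)\phi-\phi^2)e_i.
\]
So $\tilde p$ is parallel exactly when
\begin{equation}\label{ric}
\phi_x=\phi^2-\alpha_i(q)\phi,\qquad\text{that is,}\qquad\phi=\frac{ca_i}{1-c\int_{x_0}^xa_i},\quad c=\phi(x_0).
\end{equation}
If $p(x_0)E_i(c)o\in\cF$, the frame of this flag agrees with $\tilde p$ as long as $\phi$ exists, so $\phi$ cannot blow up. Therefore
\begin{equation}\label{pencil}
p(x_0)E_i(c)o\in\cF\iff-1/A_i^-\le c\le1/A_i^+.
\end{equation}
When $A_i^\pm$ is finite, the value $c=\pm1/A_i^\pm$ gives $T_i^\pm q$.

Compare this with \eqref{Fint}, where $z=p(x_0)$. We see that $A_i^+<\infty$ exactly when $z^{-1}y_+\in E_i(c)P$ for some $c>0$. By (P1) this means $s_iv_+<v_+$. For the largest such $c$, let $E_i(-c)z^{-1}y_+\in P_v$. Then $s_i*v=v_+$, and $s_iv>v$ because $c$ cannot be increased. Hence $v=s_iv_+$. Part (2) follows in the same way, by removing factors $E_i(c)$ from the right of $y_-^{-1}z$.
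\end{proof}

Thus, if one applies $T^+_{i_1},T^+_{i_2},\dots$ for as long as some integral $A_i^+$ converges, the process stops, and $s_{i_1}s_{i_2}\cdots$ is a reduced word for $v_+$. In particular $v_+$ depends only on the germ of $q$ at $x_+$. The other end gives $v_-$, and the type is $v_-*v_+$.

\begin{cor}\label{trench}
Let $u$ have type $w$. Exactly one $q\in\mu^{-1}(u)$ has all $A_i^+$ infinite, and its flag is $\xi_+$. The same holds for $A_i^-$ and $\xi_-$. Every parallel frame is obtained from that of $\xi_-$ by at most $\ell(w)$ pole-free transformations \eqref{ric}.
\end{cor}

\begin{proof}
All $A_i^\pm$ are infinite exactly when $v_\pm=e$. For the last claim, factor $y_-^{-1}z$ along a reduced word of $v_-\le w$. The partial products stay in $[1,y_-^{-1}y_+]$.
\end{proof}

For $sl(n)$ the first two statements are Trench's theorem.

\begin{cor}\label{all}
Every $w\in W$ is the type of a compactly supported $u\in C^\infty(\R,V)$.
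\end{cor}

\begin{proof}
Let $\rho\in\fh$ satisfy $\alpha_i(\rho)=1$ for all $i$. For $x\ge1$ put $q_v=(\rho-v\rho)/x$. Then $a_i$ is a multiple of $x^{j-1}$, where $j=\alpha_i(v\rho)$. It is integrable at $+\infty$ exactly when $j<0$, that is, when $s_iv<v$. In that case $T_i^+q_v=q_v+jh_i/x=q_{s_iv}$. Since $q_e=0$, we obtain $v_+(q_v)=v$ and $\mu(q_v)=0$. Choose a smooth $q$ equal to $0$ for $x\le-1$ and to $q_w$ for $x\ge1$. Then $\mu(q)$ is supported in $[-1,1]$ and has type $e*w=w$.
\end{proof}

\subsection{Curve flows}
To follow parallel frames in time we need a bound that is uniform in $x$.

\begin{lem}\label{bound}
For each $C$ there is a compact set $D\subset N_+$ with the following property. If $|u|\le C$ on $\R$, then every parallel frame $p=gZ$ on $\R$ satisfies $Z(\R)\subset D$.
\end{lem}

\begin{proof}
By translation it is enough to bound $Z(0)$ when $g(0)=1$. There is $\delta=\delta(C)>0$ such that $g(x)^{-1}o$ stays in a fixed compact subset of $N_+o$ for $|x|\le2\delta$. So $o$ defines an auxiliary parallel frame on $(-2\delta,2\delta)$, whose principal curvature is uniformly bounded by \eqref{qZ}. By the Arzel\`a--Ascoli theorem, its functions $a_i$ lie in a fixed compact set of positive continuous functions on $[-\delta,\delta]$. By Lemma \ref{ode}, its elements $n(\delta)$ and $n(-\delta)^{-1}$ lie in a fixed compact subset of $P_-^\circ$. Hence $y(\pm\delta)$ lie in a fixed compact subset of $N_+$.

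For the given global frame, \eqref{mono} yields $Z(0)\in[y(-\delta),y(\delta)]$. The conclusion follows because $\nu$ is proper on $P$.
\end{proof}

We recall the form of the flows \cite{DS84,QW22}, with $\fg$ the degree zero part of the untwisted or twisted loop algebra. Each flow comes with a $\fg$-valued differential polynomial $S$ of a $\fb_+$-valued function, written $S_{j,0}$ in \cite{QW22}. It is gauge covariant, so that \eqref{gauge} implies $S(u)=M^{-1}S(q)M$. The KdV-type flow is the compatibility condition of
\[
g_x=g(b+u),\qquad g_t=g(S(u)-\zeta(u)),
\]
where $\zeta$ is an $\fn_+$-valued differential polynomial. The mKdV-type flow is $q_t=[\p_x+b+q,\pi S(q)]$, where $\pi$ is the projection onto $\fb_-$ along $\fn_+$.

\begin{thm}\label{flow}
Let $g(x,t)$ be a smooth family of canonical frames on $\R\times[0,t_1]$, with $u$ and $g^{-1}g_t$ bounded. Then the subset $\cF\subset\cB$ does not depend on $t$. If it is nonempty, then $\xi_\pm$, the type and the cells do not depend on $t$ either.

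In particular, let $u$ solve a KdV-type flow on $\R\times[0,t_1]$, with $u$ and each of its $x$-derivatives bounded. Then every $q_0\in\mu^{-1}(u(\cdot,0))$ extends to a smooth bounded solution $q$ of the mKdV-type flow on $\R\times[0,t_1]$ with $\mu(q)=u$, and $v_\pm(q)$ are conserved.
\end{thm}

\begin{proof}
Take $D$ from Lemma \ref{bound}, and a neighbourhood $O$ of $1\in G$ with $ODo\subset N_+o$. There is $\varepsilon>0$ such that $g(x,t')^{-1}g(x,t)\in O$ for all $x$ when $|t-t'|\le\varepsilon$. If $F\in\cF(t)$, then $g(x,t)^{-1}F\in Do$. Hence $g(x,t')^{-1}F\in N_+o$ for all $x$, that is, $F\in\cF(t')$. So $\cF$ is constant.

Let $p(x,t)=gZ$ be the parallel frame of a fixed $F\in\cF$. Any $F'\in\cF$ with $\pos(F,F')=s_i$ has the form $p(0,t)E_i(c(t))o$. The function $c(t)$ is continuous and never zero, so it keeps its sign. By \eqref{pencil}, the finiteness of $A_i^\pm$ does not depend on $t$. By Corollary \ref{trench} the flags $\xi_\pm$ are constant, and so are $w$ and $v_\pm$.

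For a KdV-type flow, $p^{-1}p_t\equiv Z^{-1}S(u)Z=S(q)$ modulo $\fn_+$. Also $p^{-1}p_t\in\fb_-$, since $po=F$ is constant. Thus $p^{-1}p_t=\pi S(q)$. The compatibility of this equation with $p^{-1}p_x=b+q$ is the mKdV-type flow. The function $q$ is bounded by \eqref{qZ} and Lemma \ref{bound}.
\end{proof}

\section{Periodic Miura transformations}

Let $\T=\R/\mathbb Z$, and give $\fh$ a $W$-invariant inner product. For integers $k\ge0$ let $\cQ^k=H^k(\T,\fh)$. Write $\bar q$ for the mean of $q$, and $\cQ^k_0$ for the subspace $\bar q=0$. Fix an integer $s>d_r$. Then $\mu$ is a continuous polynomial map
\[
\mu:\cQ^s\longrightarrow\cU^s=\bigoplus_jH^{s-d_j}(\T)\beta_j.
\]
Its restriction to constants is the Chevalley map $\chi:\fh\to V$. By Kostant's theorems \cite{Kos63,Kos78}, $\chi$ identifies $V_\C$ with $\fh_\C/W$, and the map $(k,c)\mapsto\Ad(k)(b+c)$ from $G_\C\times V_\C$ to $\fg_\C$ is a submersion.

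\begin{lem}\label{reg}
Let $u\in\cU^s_\C$ and $g(0)=1$. Let $F$ be a complex flag opposite to $\xi$ on a compact interval $J\ni0$. Then the principal curvature $q$ defined by $F$ lies in $H^s(J,\fh_\C)$, and depends holomorphically on $(u,F)$.
\end{lem}

\begin{proof}
Work in the fundamental representation of highest weight $\omega_i$. Say that a weight vector $\eta$ has depth $k$ if its weight is $\omega_i$ minus a sum of $k$ simple roots. Then
\[
(g\eta)_x=gb\eta+\sum_{d_j\le k}u_j\,g\beta_j\eta.
\]
The map $u\mapsto g\in H^1(J)$ is holomorphic. By induction on $l=1,\dots,s+1$, the displayed equation shows that $g\eta\in H^l(J)$, holomorphically in $u$, whenever $k\le s+1-l$. So $g\eta_i\in H^{s+1}(J)$ for a highest weight vector $\eta_i$. Write $F=zo$ with $z\in N_{+,\C}$. Since $g\eta_i=p\eta_i$, formula \eqref{pn} shows that the coefficient of $\eta_i$ in $z^{-1}g\eta_i$ is $\exp\int_0^x\omega_i(q)$. Now take the logarithmic derivative.
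\end{proof}

The arguments of Sections 4.1 and 4.2 and Lemma \ref{bound} need only continuous curvatures and $C^1$ frames, and so does the uniqueness in \eqref{gauge}. By Lemma \ref{reg} they apply to $u\in\cU^s$ and its preimages in $H^s_{\rm loc}(\R,\fh)$.

\subsection{The action of the Weyl group}
For periodic $q$ we have $a_i(x+1)=e^{-\alpha_i(\bar q)}a_i(x)$. Define
\begin{equation}\label{si}
s_i\cdot q=q+h_i\,\p_x\log\int_x^{x+1}a_i=q+\frac{(e^{-\alpha_i(\bar q)}-1)\,a_i(x)}{\int_x^{x+1}a_i}\,h_i.
\end{equation}
This is a periodic B\"acklund transformation. Transformations of this kind appear in probability as periodic Pitman transforms \cite{CGS24}, and braid relations for their discrete version are proved in \cite{EKL25}.

\begin{prop}\label{orbit}
Formula \eqref{si} defines a real-analytic action of $W$ on each $\cQ^k$. It preserves the $L^2$ norm and satisfies $\overline{v\cdot q}=v\bar q$. The nonempty fibres of $\mu:\cQ^s\to\cU^s$ are the orbits. An element $u\in\cU^s$ is in the range exactly when $\xi$ is disconjugate on $\R$, and its periodic preimages are then the vertices of $\cF$.
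\end{prop}

\begin{proof}
The map \eqref{si} is analytic on $\cQ^k$, and the mean of $s_i\cdot q$ is $\bar q-\alpha_i(\bar q)h_i=s_i\bar q$. By density it suffices to prove the remaining identities on $\cQ^s$.

We have $A_i^\pm<\infty$ exactly when $\pm\alpha_i(\bar q)>0$, and then $s_i\cdot q=T_i^\pm q$. In these two cases $q$ and $s_i\cdot q$ are the two ends of the segment \eqref{pencil}. That segment is $\{F'\in\cF\mid\pos(F,F')\le s_i\}$, and is the same for both of its ends $F$. If $\alpha_i(\bar q)=0$, then $s_i\cdot q=q$. So $s_i$ acts as an involution and preserves $\mu$. It preserves the $L^2$ norm because \eqref{ric} gives
\[
|q-\phi h_i|^2-|q|^2=|h_i|^2\phi_x
\]
with $\phi$ periodic.

Given $q$, some word in the $s_i$ makes all $\alpha_i(\bar q)\le0$. By Corollary \ref{trench} the result is the preimage with flag $\xi_+$. So any two periodic preimages of $u$ are related by a word. If they have the same mean, the same word serves for both, and they are equal. In particular a word that is trivial in $W$ acts trivially. This gives the action and identifies the fibres.

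If $\xi$ is disconjugate, the preimages with flags $\xi_\pm$ are periodic, by the uniqueness in Corollary \ref{trench}. For periodic $q$, Proposition \ref{back} gives by induction
\[
\ell(v_\pm)=\#\{\alpha>0\mid\pm\alpha(\bar q)>0\}.
\]
So $\ell(v_-)+\ell(v_+)$ is constant on the orbit, and it equals $\ell(w)$ at $\xi_+$. By Theorem \ref{main}, $q$ is a vertex. Conversely, let $\sigma\le_Rw$. Start from $\xi_-$ and apply the $T_i^+$ along a reduced word of $\sigma$. We reach a periodic preimage with $v_+=\sigma^{-1}w$, which must be the vertex $\sigma$.
\end{proof}

This nonlinear action can be linearized on the whole space. We use the classical device of averaging a connection over a finite group.

\begin{thm}\label{linear}
There is a map $\Phi$ that is a real-analytic diffeomorphism of every $\cQ^k$, preserves the mean and the $L^2$ norm, and satisfies
\[
v\cdot\Phi(\theta+\psi)=\Phi(v\theta+\psi)\qquad(v\in W,\ \theta\in\fh,\ \psi\in\cQ_0^k).
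\]
\end{thm}

\begin{proof}
Write $L_v(q)=v\cdot q$. By \eqref{si}, the map $q\mapsto L_{s_i}(q)-q$ is analytic from $\cQ^k$ to $\cQ^{k+1}$. It and its differential are bounded on bounded sets, because the denominator is bounded below there. By composition the same holds for every $v$. For a constant $\theta\in\fh$ define the vector field
\[
X_\theta(q)=\frac1{|W|}\sum_{v\in W}(dL_{v^{-1}})_{v\cdot q}(v\theta).
\]
It is analytic in $(\theta,q)$, and maps bounded subsets of $\cQ^k$ to bounded subsets of $\cQ^{k+1}$. Its mean is $\theta$. The chain rule gives $(dL_v)_qX_\theta(q)=X_{v\theta}(v\cdot q)$. The function
\[
\|q-\bar q\|_{L^2}^2=\|q\|^2_{L^2}-|\bar q|^2
\]
is invariant under $W$ and under the addition of constants. Hence $X_\theta$ annihilates it.

On a bounded time interval, a trajectory of $X_\theta$ in $\cQ^k$ is therefore bounded in $\cQ^0$. So its velocity is bounded in $\cQ^1$. If $k\ge1$, the trajectory itself is then bounded in $\cQ^1$. Repeating this, we find that the velocity is bounded in $\cQ^k$. Hence $X_\theta$ has a complete flow $\varphi_\theta^t$ on $\cQ^k$, analytic in $(\theta,q)$.

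Put $\Phi(\theta+\psi)=\varphi^1_\theta(\psi)$. This element has mean $\theta$ and squared norm $|\theta|^2+\|\psi\|^2_{L^2}$. The inverse of $\Phi$ is $q\mapsto\bar q+\varphi_{\bar q}^{-1}(q)$. Since $W$ fixes $\cQ^k_0$ pointwise, $v\cdot\varphi^1_\theta(\psi)=\varphi^1_{v\theta}(\psi)$.
\end{proof}

\subsection{The normal form}

\begin{thm}\label{normal}
The map $\mu:\cQ^s\to\cU^s$ is proper. There is a real-analytic diffeomorphism $\Psi$ from an open neighbourhood of $\chi(\fh)\times\cQ_0^s$ in $V\times\cQ^s_0$ onto an open neighbourhood of $\mu(\cQ^s)$ in $\cU^s$, such that
\[
\Psi^{-1}\circ\mu\circ\Phi\,(\theta+\psi)=(\chi(\theta),\psi)\qquad\text{for all }\theta\in\fh,\ \psi\in\cQ_0^s.
\]
\end{thm}

\begin{proof}
\emph{Step 1: properness.} Suppose that $\mu(q_l)\to u$. Normalize the canonical frames by $g_l(0)=1$, so that $g_l\to g$ locally uniformly. By Lemma \ref{bound}, the flags $F_l$ of $q_l$ satisfy $g_l(x)^{-1}F_l\in Do$ for one compact set $D$. A subsequence of $F_l$ converges to some $F$, and $g(x)^{-1}F\in Do$ for all $x$. By Lemma \ref{reg} the corresponding $q_l$ converge in $\cQ^s$.

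Let $K=\chi(\fh)\times\cQ^s_0$. By Proposition \ref{orbit} and Theorem \ref{linear}, the proper maps $\mu\circ\Phi$ and $\chi\times\mathrm{id}$ have the same fibres. So the formula
\[
\Psi_0(\chi(\theta),\psi)=\mu(\Phi(\theta+\psi))
\]
defines a homeomorphism between the closed sets $K$ and $\mu(\cQ^s)$.

\emph{Step 2: local extension of $\Psi_0$.} Fix $\psi_0$ and a dominant $\theta_0$, with stabilizer $W_0$. Put $q_0=\Phi(\theta_0+\psi_0)$ and $u_0=\mu(q_0)$. In Steps 2--4 we work with holomorphic germs at these points.

The map $\chi$ identifies a small ball about $\theta_0$ in $\fh_\C$, modulo $W_0$, with a neighbourhood of $\chi(\theta_0)$. Hence a $W_0$-invariant holomorphic germ in $\theta$ is a holomorphic function of $\chi(\theta)$, also when it has Banach values and parameters. Indeed the descended map is continuous, and is holomorphic off the discriminant, so Riemann's extension theorem applies. Applied to $\mu\circ\Phi$, this gives a holomorphic germ $\Psi$ that extends $\Psi_0$ and commutes with complex conjugation.

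\emph{Step 3: the monodromy.} We compare $\mu$ with the Grothendieck--Springer map, using Kostant's slice. For $u$ near $u_0$ let $g(0)=1$, so that $g(x+1)=g(1)g(x)$. If $u=\mu(q)$ with $q$ periodic, then $Z$ is periodic, and \eqref{pn} gives
\begin{equation}\label{monod}
g(1)=p(0)\,n(1)e^{\bar q}\,p(0)^{-1}.
\end{equation}
At $u_0$ this element has positive eigenvalues in a faithful representation. So the principal logarithm $Y(u)=\log g(1)\in\fg_\C$ is holomorphic near $u_0$. If $Y(u)$ fixes a flag $ko$, call the $\fh$-component of $\Ad(k)^{-1}Y(u)\in\fb_{-,\C}$ its \emph{diagonal} at that flag. By \eqref{monod}, $Y(\mu(q))$ fixes the flag of $q$, with diagonal $\bar q$.

Let $p_0$ be the parallel frame of $q_0$. The element $\Ad(p_0(0))^{-1}Y(u_0)$ lies in $\theta_0+\fn_-$. Whenever $\alpha_i(\theta_0)=0$, its $f_i$-coefficient is $\int_0^1a_i>0$. The centralizer $\mathfrak l$ of $\theta_0$ is a standard Levi subalgebra. Conjugation by the unipotent radical of the parabolic subgroup with Lie algebra $\mathfrak l+\fb_-$ removes the root components outside $\mathfrak l$, one height at a time. What remains is $\theta_0$ plus a principal nilpotent element of $\mathfrak l$ lying in $\fn_-$. Such nilpotent elements form one orbit of the complex lower Borel subgroup of the Levi subgroup. The same reduction applies to $b+\theta_0$. Therefore
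\[
Y(u_0)=\Ad(k_0)(b+\theta_0)\qquad\text{for some }k_0\in p_0(0)B_{-,\C}.
\]
By Kostant's submersion there are holomorphic germs $k(u)$ and $\kappa(u)$ with
\[
Y(u)=\Ad(k(u))(b+\kappa(u)),\qquad k(u_0)=k_0M(\theta_0),\qquad\kappa(u_0)=\chi(\theta_0).
\]
Here $M(\theta)$ is the gauge transformation in \eqref{gauge} for the constant $\theta$.

The flag $F(u,\theta)=k(u)M(\theta)^{-1}o$ equals $p_0(0)o$ at $(u_0,\theta_0)$. By Lemma \ref{reg} it defines a holomorphic germ $Q(u,\theta)\in H^s([0,1],\fh_\C)$. Let
\[
\Sigma=\{(u,\theta)\mid\kappa(u)=\chi(\theta)\}.
\]
On $\Sigma$ we have $Y(u)=\Ad(k(u)M(\theta)^{-1})(b+\theta)$. So $Y(u)$ fixes $F(u,\theta)$, with diagonal $\theta$. Hence $g(x)^{-1}F(u,\theta)$ is periodic, and $Q(u,\theta)$ is a periodic preimage of $u$ with mean $\theta$.

Conversely, let $q$ be periodic and near $q_0$. Comparing invariant polynomials in \eqref{monod} shows that $(\mu(q),\bar q)\in\Sigma$. If $\bar q$ is regular, then $Y(\mu(q))$ is regular semisimple and fixes only one flag with diagonal $\bar q$. So $Q(\mu(q),\bar q)=q$ for these $q$, and by continuity for all $q$ near $q_0$. Thus $Q|_\Sigma$ is inverse to $q\mapsto(\mu(q),\bar q)$. In particular $Q(u,v\theta)=v\cdot Q(u,\theta)$ on $\Sigma$ for $v\in W_0$.

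\emph{Step 4: the local inverse.} Let $\Pi$ be a bounded projection of $H^s([0,1],\fh_\C)$ onto $\cQ^s_\C$. Let $\psi(u,\theta)$ be the mean-zero part of $\Phi^{-1}(\Pi Q(u,\theta))$. By Step 3 and Theorem \ref{linear}, it is $W_0$-invariant on $\Sigma$. So averaging it over $W_0$ does not change it on $\Sigma$. As in Step 2, the average has the form $\hat\psi(u,\chi(\theta))$ with $\hat\psi$ holomorphic. Put
\[
\Lambda(u)=\big(\kappa(u),\hat\psi(u,\kappa(u))\big).
\]
By construction, $\Lambda(\mu(\Phi(\theta+\psi)))=(\chi(\theta),\psi)$ for all complex $(\theta,\psi)$ near $(\theta_0,\psi_0)$. Since $\chi$ is open on $\fh_\C$, this gives $\Lambda\circ\Psi=\mathrm{id}$. For the same reason, every complex $u$ near $u_0$ has some $\theta$ near $\theta_0$ with $(u,\theta)\in\Sigma$. Then $\Psi(\Lambda(u))=\mu(Q(u,\theta))=u$. So the germ $\Psi$ is invertible, and it restricts to a real-analytic local diffeomorphism.

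\emph{Step 5: gluing.} The set $K$ is the closure of its interior. So at each of its points an analytic germ extending $\Psi_0$ is unique. These germs therefore form a section over $K$ of the sheaf of analytic maps. Since $\Psi_0$ is a homeomorphism, their inverses form a section over $\mu(\cQ^s)$. A section of a sheaf over a closed subset of a metric space extends to a neighbourhood \cite[II.3.3]{God58}. We obtain analytic maps $\Psi$ and $\Lambda$, defined near $K$ and near $\mu(\cQ^s)$. Let $O$ and $O'$ be open neighbourhoods of these sets on which $\Lambda\Psi=\mathrm{id}$ and $\Psi\Lambda=\mathrm{id}$. Then $\Psi$ is a diffeomorphism from $O\cap\Psi^{-1}(O')$ onto $O'\cap\Lambda^{-1}(O)$.
\end{proof}

\section{The Boussinesq hierarchy and operators of order four}

For $sl(n)$, the relation $u=\mu(q)$ means
\[
L=\p^n-u_1\p^{n-2}-\dots-u_{n-1}=(\p-q_n)\cdots(\p-q_1),
\]
where $V$ consists of the last column. Here the $u_j$ are numbered by degree, which reverses the numbering of \cite{QW22}. Theorem \ref{main} describes the space of all smooth real factorizations of $L$.

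\begin{eg}
Let $n=3$, the case of the Boussinesq hierarchy. The fibre is a point for $w=e$, and a segment for $w=s_1$ or $s_2$. It consists of two segments with a common endpoint for $w=s_1s_2$ or $s_2s_1$. It is a three-dimensional ball for $w=w_0$. No fibre has dimension two. By Corollary \ref{all} all six types occur. By Theorem \ref{flow} a solution that is bounded with its derivatives cannot pass from one type to another.

On the circle, the normal form is the product of an identity map with
\[
\chi(\theta_1,\theta_2)=\big(\theta_1^2+\theta_1\theta_2+\theta_2^2,\ -\theta_1\theta_2(\theta_1+\theta_2)\big).
\]
So the range of $\mu$ is analytically the product of the cusp region $27c_2^2\le4c_1^3$ with a Hilbert space. There are six periodic parallel frames over the interior, three over the smooth part of the boundary, and one over the cusp.
\end{eg}

\begin{eg}
Let $L=(\p^2-1)^2$ on $\R$. The constant $q=\mathrm{diag}(1,1,-1,-1)$ has $v_-=e$, and Proposition \ref{back} gives $w=s_2s_1s_3s_2$. The vertices of $K_w$ are
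\[
e,\quad s_2,\quad s_2s_1,\quad s_2s_3,\quad s_2s_1s_3,\quad w.
\]
The maximal Bruhat intervals within this set are $[e,s_2]$, $[s_2,s_2s_1s_3]$ and $[s_2s_1s_3,w]$. Hence $K_w$ is a square with segments attached at two opposite corners.

The factorizations of $\p^2-1$ form a segment. The square is obtained by factoring both terms of $(\p^2-1)(\p^2-1)$. The two segments are obtained by factoring the middle term of $(\p\pm1)(\p^2-1)(\p\mp1)$. By Theorem \ref{main} there are no other factorizations.
\end{eg}

\section{Concluding remarks}

The transition between frames found in \cite{QW22} exists along a whole curve exactly when the osculating flag is disconjugate. All such transitions are then described by one element of the Weyl group, which is computed from convergence tests at the two ends. For periodic curvature, the periodic transitions are the vertices of the same complex, and the Miura transformation has only the singularities of the Chevalley map.

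In two respects the rank one theory goes further. The results of \cite{KPST05,KT04} allow $q$ to be only locally square integrable. Here Theorem \ref{linear} reaches that regularity, but Theorem \ref{normal} assumes $s>d_r$. Also, our chart $\Psi$ covers a neighbourhood of the whole range of $\mu$, while the fold coordinates of \cite{KT04} cover the entire target. We do not know whether $\Psi$ can be chosen to cover $\cU^s$ in higher rank. Finally, Theorem \ref{flow} concerns a given solution of the KdV-type flow, and makes no claim about its lifespan.

\end{document}
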